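# A short proof of the Henning–Yeo matching bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henning and Yeo determined, up to an additive constant, all lower bounds on the matching number of a connected graph of maximum degree at most $k$ that are linear in its order and size. We give a short proof of their theorem, including the exact constants, the exceptional graphs and sharpness at every density. The only external tool is the Tutte–Berge formula. We make three elementary counts, and each extreme bound is a linear combination of two of them.

## 1. Introduction

Graphs are finite, simple and nonempty. Throughout, $k\ge3$ is an integer, and $G$ is a graph of maximum degree at most $k$, with $n$ vertices, $m$ edges, $c$ components and matching number $\nu$.

Let $L_k$ be the set of pairs $(\gamma,\beta)\in\mathbb R^2$ for which there is a constant $K$ such that $\nu\ge\gamma n+\beta m-K$ for every connected $G$. Put

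$$
(a,b)=\begin{cases}
\left(\dfrac{k-1}{k(k^2-3)},\ \dfrac{(k+1)(k-2)}{k(k^2-3)}\right)&k\text{ odd},\\[3mm]
\left(\dfrac1{k(k+1)},\ \dfrac1{k+1}\right)&k\text{ even},
\end{cases}
$$

and, for even $k$,

$$
(a',b')=\left(-\frac{k-2}{k^2+k+2},\ \frac{k+2}{k^2+k+2}\right).
$$

Define four half-planes:

$$
\begin{aligned}
\ell_1&:\ \gamma+\beta\le\frac1k, &
\ell_2&:\ \gamma+\frac k2\,\beta\le\frac{k^3-k^2-2}{2k(k^2-3)},\\[1mm]
\ell_3&:\ \gamma+\frac k2\,\beta\le\frac{k^2+4}{2(k^2+k+2)},\qquad &
\ell_4&:\ \gamma+\frac{k^3-k+2}{2k^2}\,\beta\le\frac{k^2-k+2}{2k^2}.
\end{aligned}
$$

The following three theorems are due to Henning and Yeo [9]. The first is their main theorem.

**Theorem 1.** *The set $L_k$ is convex. For odd $k$ it equals $\ell_1\cap\ell_2$, and its only extreme point is $(a,b)$. For even $k$ it equals $\ell_1\cap\ell_3\cap\ell_4$, and its extreme points are exactly $(a,b)$ and $(a',b')$.*

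**Theorem 2.** *(a) If no component of $G$ is a $k$-regular graph of odd order (which is automatic for odd $k$), then*

$$\nu\ge a(n-c)+bm, \tag{1}$$

$$\nu\ge a'n+b'm\qquad(k\text{ even}). \tag{2}$$

*(b) If $G$ is connected, $k$-regular and of odd order, then (1) and (2) both hold, except in the following cases. In these cases $\nu=(n-1)/2$, and the right-hand sides exceed $\nu$ by the amounts shown.*

| Case | Excess in (1) | Excess in (2) |
|---|---|---|
| $n=k+1$ | $\frac1{k+1}$ | $\frac{k+2}{k^2+k+2}$ |
| $n=k+3$ | $\frac2{k(k+1)}$ | $\frac4{k^2+k+2}$ |
| $k=4,\ n=9$ | $0$ | $\frac1{11}$ |

In particular, for even $k$ every connected $G$ satisfies $\nu\ge an+bm-\frac1k$ and $\nu\ge a'n+b'm-b'$.

**Theorem 3.** *Infinitely many trees attain equality in (1). Infinitely many connected $k$-regular graphs attain equality in (1) if $k$ is odd, and in (2) if $k$ is even. For every $d\in[1,k/2]$ there is a sequence of connected graphs with $n\to\infty$ and $m/n\to d$, each attaining equality in (1) or (2).*

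In the numbering of the arXiv version of [9], Theorem 1 is Theorem A, and Theorem 2 contains Theorems B, C, 4 and 5 and Corollaries 1–3. Corollary 3 there must be read for connected graphs, as two disjoint copies of $K_{k+1}$ show. Theorem 5 there also allows $k=2$ in (2), and our proof of part (a) covers that case unchanged.

### Previous work

Chvátal and Hanson [4] determined the maximum size of a graph with given order and given bounds on its degrees and matching number, without a connectivity condition; see also Balachandran and Khare [1]. Sharp bounds for connected regular graphs are due to Biedl, Demaine, Duncan, Fleischer and Kobourov [3] for $k=3$, and to Henning and Yeo [8] in general; see also O and West [10]. Haxell and Scott [5] proved (1) for $k=3$ by a short induction based on the Gallai–Edmonds theorem. Henning and Shozi [6, 7] characterized equality in (1).

For general $k$, the only proof of Theorems 1–3 that I know is the original one. It treats (1) and (2) by separate minimal-counterexample arguments. Each minimizes five parameters lexicographically and modifies the graph repeatedly, and together they use eleven claims. Regular graphs are handled by importing the two main theorems of [8]. Three extremal families are then checked by separate computations.

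### What is new

The contribution is the proof.

* Lemma 4 replaces both minimal-counterexample arguments. It treats odd and even $k$ together, with no induction and no modification of the graph.
* The bounds of [8] are no longer needed. They become corollaries.
* The extremal graphs, which are essentially those of [9], are verified at once by observing equality in Lemma 4.

Estimating edges component by component in the Tutte–Berge formula goes back to [4], and counts (i) and (iii) below are of that kind. The new step is to add a count of a spanning forest, and to express all three counts through one auxiliary integer, which is then eliminated.

## 2. Three counts and the proof of Theorem 2

For $X\subseteq V(G)$, let $C_1,C_2,\dots$ be the components of $G-X$. Let $C_i$ have $n_i$ vertices and $m_i$ edges, and put

$$t_i=\lfloor n_i/2\rfloor,\qquad \tau=|X|+\sum_i t_i .$$

Thus $\tau=\frac12(n+|X|-o)$, where $o$ is the number of components of $G-X$ of odd order.

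**Tutte–Berge formula** [2]. *We have $\nu\le\tau$ for every $X$, and $\nu=\tau$ for some $X$.*

Put $h=\lceil k/2\rceil$. Call $C_i$ *large* if $n_i$ is odd and $n_i>k$. A large component has $n_i=2t_i+1$ and $t_i\ge h$. Let $s$ be the number of large components.

**Lemma 4.** *If no large component is $k$-regular, then*

$$
\begin{aligned}
\text{(i)}&& m&\le k\tau+(h-1)s,\\
\text{(ii)}&& n-c&\le k\tau-h(k-2)s,\\
\text{(iii)}&& n&\ge\tau+(h+1)s.
\end{aligned}
$$

*Proof.* (i) At most $k|X|$ edges meet $X$. If $n_i$ is even, then $m_i\le kn_i/2=kt_i$. If $n_i$ is odd and at most $k$, then $m_i\le\binom{n_i}2=n_it_i\le kt_i$. If $C_i$ is large, then it is not $k$-regular, so $m_i<kn_i/2\le kt_i+h$, and hence $m_i\le kt_i+h-1$. Add these bounds.

(ii) Take a spanning tree of each component of $G$. Of their $n-c$ edges, at most $k|X|$ meet $X$, and at most $n_i-1\le2t_i$ lie in $C_i$. Hence

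$$n-c\le k|X|+2\sum_i t_i=k\tau-(k-2)\sum_i t_i\le k\tau-(k-2)hs.$$

(iii) We have $n-\tau=\sum_i(n_i-t_i)$. Every term is nonnegative, and a large component contributes $t_i+1\ge h+1$. ∎

We now eliminate $s$. Directly from the definitions, $a,b,b'>0\ge a'$ and

$$
\begin{aligned}
k(a+b)&=1, &\qquad (h-1)b-h(k-2)a&=0,\\
a'+kb'&=1, & (h-1)b'+(h+1)a'&=0.
\end{aligned}
$$

So the combinations $b\cdot\text{(i)}+a\cdot\text{(ii)}$ and, for even $k$, $b'\cdot\text{(i)}+a'\cdot\text{(iii)}$ read

$$a(n-c)+bm\le\tau\qquad\text{and}\qquad a'n+b'm\le\tau. \tag{3}$$

**Proof of Theorem 2.** Choose $X$ with $\tau=\nu$. A $k$-regular component of $G-X$ has no edge to $X$, so it is a component of $G$. Hence in (a) the lemma applies, and (3) gives (1) and (2).

In (b), $k$ is even. Since $G$ is connected, the lemma again gives (1) and (2) unless $X=\varnothing$, and in that case $\nu=(n-1)/2$. Write $n=k+1+2j$ with $j\ge0$ an integer. As $m=kn/2$, the right-hand sides of (1) and (2) are

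$$
\frac{n-1}2+\frac{k-j(k-2)}{k(k+1)}
\qquad\text{and}\qquad
\frac{n-1}2+\frac{k+2-j(k-2)}{k^2+k+2}. \tag{4}
$$

Both are at most $(n-1)/2$, so both bounds hold, unless $j\le1$ or $(k,j)=(4,2)$. In those three cases the second expression exceeds $(n-1)/2\ge\nu$, so (2) fails. This forces $X=\varnothing$ and $\nu=(n-1)/2$, and (4) gives the table. ∎

## 3. Proof of Theorem 3

Define a graph $B$ as follows. For even $k$, delete one edge from $K_{k+1}$. For odd $k$, delete from $K_{k+2}$ the edges of a two-edge path and of a perfect matching on the other $k-1$ vertices. In both cases $B$ is connected, with $2h+1$ vertices and $kh+h-1$ edges. Its vertices have degree $k$, apart from the *ports*, which have degree $k-1$. There are two ports if $k$ is even, and one if $k$ is odd.

A *frame* is a connected bipartite multigraph of maximum degree at most $k$, with parts $X$ and $Y$, in which every vertex of $X$ has degree $k$. To *inflate* a vertex $y\in Y$, replace it by a copy of $B$ and attach the edges at $y$ to distinct ports. This is allowed when the degree of $y$ is at most the number of ports. It preserves connectedness and the degree bound.

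**Lemma 5.** *Let $G$ be a simple graph obtained from a frame by inflating some vertices of $Y$, and suppose $G$ is not an exception in Theorem 2(b). If the frame is a tree, then equality holds in (1). If $k$ is even and all of $Y$ is inflated, then equality holds in (2).*

*Proof.* The components of $G-X$ are single vertices and $s$ copies of $B$. So $\tau=|X|+hs$ and $m=k|X|+(kh+h-1)s$, which is equality in (i).

If the frame is a tree, it has $k|X|+1$ vertices. Then $n-1=k|X|+2hs$, which is equality in (ii). If all of $Y$ is inflated, then $n=|X|+(2h+1)s$, which is equality in (iii).

In either case the corresponding inequality in (3) is an equality. So the lower bound on $\nu$ from Theorem 2 equals the upper bound $\tau$. ∎

For each large integer $p$ we now make a list of extremal graphs that starts with a tree and ends with a $k$-regular graph. All have at least $p$ vertices, so none is exceptional.

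*Odd $k$.* Take as frame the rooted tree whose leaves all have depth $2p+1$ and whose other vertices all have degree $k$. Let $X$ be the set of vertices of even depth. Inflate the leaves one at a time. Every graph obtained attains equality in (1), and the last is $k$-regular.

*Even $k$.* Take a path $x_1y_1x_2\dots y_{p-1}x_p$ and attach leaves to each $x_i$ until it has degree $k$. This is a frame with $X=\{x_1,\dots,x_p\}$. Inflate the vertices of $Y$ one at a time. Every graph obtained attains equality in (1), and the last also attains equality in (2).

This frame has $kp-2(p-1)$ leaves, an even number. Continue the list by identifying these leaves in pairs, one pair at a time, and inflating all of $Y$ in each resulting frame. The graphs obtained are simple, because parallel edges go to distinct ports. They attain equality in (2), and the last is $k$-regular.

In either list, consecutive graphs differ by $O_k(1)$ in order and in size. Hence $m/n$ moves from below $1$ to $k/2$ in steps of size $O_k(1/p)$. For any $d\in[1,k/2]$, some graph in the list therefore has $|m/n-d|=O_k(1/p)$. Let $p\to\infty$. ∎

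## 4. Proof of Theorem 1

Put $f(d)=a+bd$ for odd $k$, and $f(d)=\max\{a+bd,\ a'+b'd\}$ for even $k$. In the even case $b'>b$, so $f$ follows the first line up to

$$d_0=\frac{a-a'}{b'-b}=\frac{k^3-k+2}{2k^2}\in\Bigl(1,\frac k2\Bigr)$$

and the second line afterwards. In both cases $f(1)=a+b=1/k$. We claim that

$$(\gamma,\beta)\in L_k\iff\gamma+\beta d\le f(d)\ \text{ for all }d\in[1,k/2]. \tag{5}$$

Suppose $(\gamma,\beta)\in L_k$, with constant $K$, and let $d\in[1,k/2]$. The graphs of Theorem 3 satisfy

$$\gamma n+\beta m-K\le\nu\le nf(m/n).$$

Dividing by $n$ and taking the limit gives $\gamma+\beta d\le f(d)$.

Conversely, suppose the right side of (5) holds, and let $G$ be connected. If $G$ is not a tree, then $m/n\in[1,k/2]$, and Theorem 2 gives

$$\gamma n+\beta m\le nf(m/n)\le\nu+1.$$

If $G$ is a tree, then (1) reads $\nu\ge m/k$, so

$$\gamma n+\beta m=\gamma+(\gamma+\beta)m\le\gamma+m/k\le\gamma+\nu.$$

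Thus $K=\max\{1,\gamma\}$ works, and (5) is proved.

Since $f$ is piecewise linear, it suffices to test (5) at $d=1$, at $d=k/2$ and, for even $k$, at $d=d_0$. Substituting these values gives, respectively, $\ell_1$; then $\ell_2$ for odd $k$ or $\ell_3$ for even $k$; and $\ell_4$. So $L_k$ is the stated intersection of half-planes, and is convex.

The boundary lines of these half-planes are pairwise nonparallel, so the extreme points are the points of $L_k$ lying on two of them. These correspond to the lines $d\mapsto\gamma+\beta d$ that satisfy (5) and meet $f$ at two test values. For odd $k$ this gives only $(a,b)$. For even $k$, the pairs $\{1,d_0\}$ and $\{d_0,k/2\}$ give $(a,b)$ and $(a',b')$. The pair $\{1,k/2\}$ gives a chord that lies strictly above $f$ at $d_0$, and so violates (5). ∎

## 5. Further consequences

The following are not needed above, but come from the same counts.

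**Regular graphs.** Let $G$ be connected and $k$-regular. Putting $m=kn/2$ in Theorem 2 recovers the bounds of [8]:

$$
\nu\ge\frac{(k^3-k^2-2)n-2k+2}{2k(k^2-3)}\quad(k\text{ odd}),
$$

$$
\nu\ge\min\Bigl\{\frac{k^2+4}{k^2+k+2}\cdot\frac n2,\ \frac{n-1}2\Bigr\}\quad(k\text{ even}).
$$

**A stronger bound.** Since $s$ is an integer, under the hypothesis of Theorem 2(a) Lemma 4 gives

$$
m\le k\nu+(h-1)\min\left\{\left\lfloor\frac{k\nu-n+c}{h(k-2)}\right\rfloor,\ \left\lfloor\frac{n-\nu}{h+1}\right\rfloor\right\}. \tag{6}
$$

Dropping the floors gives back (1) and (2), and (6) is sometimes strictly stronger. For example, let $k=5$ and let $G$ be connected with $n=8$ and $m=16$. Then (1) gives only $\nu\ge\lceil158/55\rceil=3$. But $\nu=3$ in (6) would give $m\le15$, so $G$ has a perfect matching.

**Equality in (1).** The connected extremal graphs were characterized in [6, 7]. In our terms, they are the graphs obtained by inflation from tree frames (allowing the one-vertex frame with $X=\varnothing$), together with the $4$-regular graphs of order $9$ when $k=4$.

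These graphs attain equality by Lemma 5 and Theorem 2(b). Lemma 5 applies because, for even $k$, a graph obtained from a tree frame always has a vertex of degree less than $k$.

Conversely, let a connected $G$ attain equality in (1), and choose $X$ with $\tau=\nu$. If Lemma 4 does not apply, then $G$ is $k$-regular with $\nu=(n-1)/2$. By (4), $k=j(k-2)$ with $k$ even, so $k=4$ and $n=9$.

Otherwise every estimate in the proofs of (i) and (ii) is an equality. From (ii), each $C_i$ is a single vertex or is large with $2h+1$ vertices. Also, every edge meeting $X$ lies in every spanning tree, and so is a bridge. From (i), $X$ is independent, its vertices have degree $k$, and each large component has $kh+h-1$ edges. The degrees in its complement show that such a component is a copy of $B$. Contracting these copies leaves a tree frame.
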